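\documentclass[12pt]{amsart}
\usepackage{amssymb,url}
\newcommand{\C}{\mathbf C}
\newcommand{\Ch}{\hat{\mathbf C}}
\newcommand{\R}{\mathbf R}
\newcommand{\SL}{\mathrm{SL}_2(\mathbf C)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem*{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[The flux problem for four catenoid ends]
{A short solution of the inverse flux problem\\ for four catenoid ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato, Umehara and Yamada reduced the construction of minimal surfaces of
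genus zero with catenoid ends and prescribed flux to an algebraic system.
For four ends they proved that almost all flux data are attained, by at
most four surfaces. We give a short proof of both results. The system is
linear in the entries of a skew-symmetric matrix. For four ends its
solutions form a line, the surfaces correspond to the roots of a quartic
on this line, and branch points can occur only at the roots of a cubic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x\colon\Ch\setminus\{q_1,\dots,q_n\}\to\R^3$ be a complete conformal
minimal immersion of finite total curvature, where
$\Ch=\C\cup\{\infty\}$, and let $\nu$ be its Gauss map. One calls $x$ an
\emph{$n$-end catenoid} if each end is asymptotic to a half-catenoid.
Integrating the unit conormal that points towards $q_j$ along a loop
around $q_j$ gives the \emph{flux vector} $\varphi_j=4\pi a_jv_j$. Here
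$v_j=\nu(q_j)$, and the nonzero real number $a_j$ is the \emph{weight} of
the end. The divergence theorem gives
\begin{equation}\label{bal}
 \sum_{j=1}^n a_jv_j=0.
\end{equation}
By \emph{flux data} $(v,a)$ we mean any unit vectors $v_j$ and nonzero
real numbers $a_j$ that satisfy \eqref{bal}.

\begin{Prob}
Which flux data are attained by $n$-end catenoids, and by how many?
\end{Prob}

Kato \cite{K} treated surfaces whose ends are placed conformally like
their limit normals. Kato, Umehara and Yamada \cite{KUY1} then proved the
two theorems below. They later extended generic existence to all $n$ by a
considerably longer argument \cite{KUY2}. Our purpose is to give a
simpler, self-contained proof of the two theorems.

Put $p_j=\sigma(v_j)$, where $\sigma$ is the stereographic projection
from the north pole. After a rotation and a M\"obius transformation,
all $p_j$ and $q_j$ are finite, and we assume this throughout. A surface
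is \emph{evenly branched} if all its branch points, if any, have even
order.

\begin{IntroThm}[Section \ref{sec:red}]\label{A}
Let $(v,a)$ be flux data and let $q_1,\dots,q_n\in\C$ be distinct. These
data are attained by an evenly branched $n$-end catenoid, complete at its
ends $q_j$, if and only if there are $b_1,\dots,b_n\in\C$ with
\begin{equation}\label{sys}
 b_j\sum_{k\ne j}b_k\frac{p_k-p_j}{q_k-q_j}=a_j,\qquad
 b_j\sum_{k\ne j}b_k\frac{\bar p_jp_k+1}{q_k-q_j}=0
 \qquad(j=1,\dots,n).
\end{equation}
The surfaces in question are those with Weierstrass data $g=P/Q$,
$\omega=-(Q/R)^2dz$, where
\[
 R=\prod_j(z-q_j),\qquad Q=R\sum_j\frac{b_j}{z-q_j},\qquad
 P=R\sum_j\frac{p_jb_j}{z-q_j}.
\]
Such a surface is non-branched if and only if the resultant of $P$ and
$Q$, as polynomials of formal degree $n-1$, is nonzero.
\end{IntroThm}

\begin{IntroThm}[Theorems \ref{count}, \ref{generic} and
Corollary \ref{nosym}]\label{B}
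Let $n=4$. If $v_1,\dots,v_4$ span $\R^3$, then at most four $4$-end
catenoids attain $(v,a)$, up to rigid motions. Almost all flux data are
attained by a non-branched $4$-end catenoid. In particular, there are
$4$-end catenoids without symmetries.
\end{IntroThm}

The proof of Theorem \ref{B} in \cite{KUY1} first finds the $q_j$ from a
$4\times4$ determinant. It then computes the $b_j$ from cofactors, and
must keep several auxiliary polynomials and the resultant of $P$ and $Q$
from vanishing. We solve first for the numbers $b_jb_k/(q_k-q_j)$, in
which \eqref{sys} is linear. The only nonlinear condition left is one
Pl\"ucker relation, and the $q_j$, $b_j$, $P$, $Q$ never have to be
computed. The same argument shows that an evenly branched solution exists
for \emph{all} non-coplanar data with $\sum a_j\ne0$. It also gives the
bound for coplanar data in a few lines (Section \ref{sec:plane}).

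Several ingredients come from earlier work. Section \ref{sec:red} is the
reduction of \cite{KUY1} written in the spinor notation of Sullivan and
Kusner--Schmitt \cite{KS}; this interpretation is pointed out in
\cite[Remark 1.5]{KUY2}. The closest precedent for our choice of unknowns
is the work of Kato and Nomura \cite{KN}. They introduced the summands in
the first equation of \eqref{sys} as \emph{relative weights} of pairs of
ends and used them to study degenerations. We claim no novelty for these
invariants or for expressing \eqref{sys} through them. Kato \cite{Kplan}
also regards them as the edge weights of a graph and notes a connection
with its energy form; the matrix in Lemma \ref{branch} is a block of the
Laplacian of that graph. Finally, the idea of testing genericity at the
regular tetrahedron is taken from \cite{KUY1}.

\section{Reduction to a linear system}\label{sec:red}

We use the Weierstrass representation \cite{O} with the conventions of
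\cite{KUY1}. The surfaces considered are
\[
 x=\Re\int\Phi,\qquad \Phi=\bigl(1-g^2,\ i(1+g^2),\ 2g\bigr)\,\omega,
\]
where the function $g=\sigma\circ\nu$ and the $1$-form $\omega$ are
meromorphic on $\Ch$, and $\Phi$ has no poles other than the $q_j$. The
map $x$ is single-valued exactly when the residues of $\Phi$ are real,
and then $\varphi_j=-2\pi\Res_{q_j}\Phi$. The branch points are the zeros
of $\Phi$, with the same orders. The end $q_j$ is a catenoid end when
$dg(q_j)\ne0$ and $\omega\,dg$ has a double pole there. In that case
$\omega$ has a double pole, so the metric $(1+|g|^2)^2|\omega|^2$ is
complete at $q_j$.

For $\xi,\eta\in\C^2$ put $[\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1$ and
\[
 \xi\circ\eta=\bigl(\xi_1\eta_1-\xi_2\eta_2,\
 i(\xi_1\eta_1+\xi_2\eta_2),\ \xi_1\eta_2+\xi_2\eta_1\bigr).
\]
The product $\circ$ is symmetric, and it vanishes only if a factor does.
Set
\[
 e_j=(1,p_j),\qquad e_j^*=(-\bar p_j,1),\qquad
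 \mu_j=\frac{a_j}{1+|p_j|^2}.
\]
Since $(1+|p_j|^2)v_j=(2\Re p_j,\,2\Im p_j,\,|p_j|^2-1)$, we have
\begin{equation}\label{ee}
 e_j\circ\mu_je_j^*=-a_jv_j,\qquad [e_j,\mu_je_j^*]=a_j.
\end{equation}

\begin{Thm}\label{red}
The evenly branched $n$-end catenoids with ends $q_j$ and flux data
$(v,a)$ are precisely those given by
\begin{equation}\label{spin}
 \Phi=-s\circ s\,dz,\qquad s=\sum_j\frac{b_je_j}{z-q_j},
\end{equation}
where the skew-symmetric matrix $M$ with entries
$M_{jk}=b_jb_k/(q_k-q_j)$ for $j\ne k$ satisfies
\begin{equation}\label{lin}
 \sum_kM_{jk}e_k=\mu_je_j^*\qquad(j=1,\dots,n).
\end{equation}
The branch points are the zeros of $s$ in $\C$, together with $\infty$
if $\sum_jb_je_j=0$.
\end{Thm}

\begin{proof}
Take such a surface. At each point, the order of $\omega$ is that of
$\Phi$ plus twice the pole order of $g$, so it is even. Hence
$\omega=-s_1^2\,dz$ for a rational function $s_1$, and $s=(s_1,gs_1)$
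satisfies $\Phi=-s\circ s\,dz$. It follows that $s$ has a simple pole at
each $q_j$ with residue parallel to $e_j$, has no other poles, and
vanishes at $\infty$. This gives \eqref{spin}.

For any $s$ as in \eqref{spin}, write
$s=b_je_j/(z-q_j)+c_j+O(z-q_j)$. Then $b_jc_j=-\sum_kM_{jk}e_k$, so
\[
 \Res_{q_j}\Phi=2\,e_j\circ\sum_kM_{jk}e_k .
\]
By \eqref{ee}, this equals $-2a_jv_j$ if and only if the $j$-th equation
of \eqref{lin} holds. In particular \eqref{lin} is necessary.

Conversely, assume \eqref{lin}. Then $x$ is single-valued and has the
prescribed flux vectors. Since $\mu_j\ne0$, we have $b_j\ne0$. Thus
$g=s_2/s_1$ takes the value $p_j$ at $q_j$, and $\omega=-s_1^2dz$ has a
double pole there. The coefficient of $(z-q_j)^{-2}dz^2$ in
$\omega\,dg=-[s,s']\,dz^2$ is $[e_j,-b_jc_j]=a_j\ne0$, so the end is a
catenoid end. Finally, the order of $\Phi$ is twice that of $s$ at a
finite point, and twice that of $zs$ at $\infty$. This proves even
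branching and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Applying the independent linear forms $\xi_2-p_j\xi_1$ and
$\xi_1+\bar p_j\xi_2$ to \eqref{lin} gives \eqref{sys}, so the two
systems are equivalent. Moreover $s=(Q,P)/R$ with $Q(q_j)\ne0$, and
$\sum b_je_j$ is the coefficient of $z^{n-1}$ in $(Q,P)$. So a branch
point exists exactly when $P$ and $Q$ have a common root or both have
degree less than $n-1$, that is, when their resultant vanishes.
\end{proof}

\section{Four ends with non-coplanar flux}\label{sec:four}

From now on $n=4$. Two surfaces are \emph{equivalent} if they differ by a
translation of $\R^3$ and a M\"obius transformation of the domain that
respects the numbering of the ends. For a skew-symmetric matrix $M$ put
\[
 X=M_{12}M_{34},\qquad Y=M_{13}M_{42},\qquad Z=M_{14}M_{23}.
\]

\begin{Lemma}\label{pl}
The assignment $x\mapsto M$ is a bijection from the equivalence classes
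of evenly branched $4$-end catenoids with flux data $(v,a)$ onto the
skew-symmetric solutions of \eqref{lin} with
\begin{equation}\label{plu}
 XYZ\ne0,\qquad \frac1X+\frac1Y+\frac1Z=0.
\end{equation}
\end{Lemma}

\begin{proof}
With $u_j=b_j^{-1}(1,q_j)$ and $u=(1,z)$ we have
\[
 \frac1{M_{jk}}=[u_j,u_k],\qquad s=\sum_j\frac{e_j}{[u_j,u]},\qquad
 \Phi=-s\circ s\,[u,du].
\]
This expression for $\Phi$ is unchanged if $u$ is multiplied by a scalar
function, or if one element of $\SL$ is applied to $u$ and all the $u_j$.
Hence the action of $\SL$ on $(u_1,\dots,u_4)$, which preserves $M$,
amounts to a M\"obius change of coordinate. Since $\Phi$ determines the
$b_j$ up to a common sign, $M$ depends only on the class of $x$.
Condition \eqref{plu} follows from the Pl\"ucker identity
\[
 [u_1,u_2][u_3,u_4]+[u_1,u_3][u_4,u_2]+[u_1,u_4][u_2,u_3]=0.
\]

Conversely, given $M$, we solve $[u_j,u_k]=1/M_{jk}$ for $u_j\in\C^2$.
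The equation for $(1,2)$ determines $u_1,u_2$ up to $\SL$. Those for
$(1,k)$ and $(2,k)$ then determine $u_k$ for $k=3,4$. The one for $(3,4)$
follows from \eqref{plu} and the Pl\"ucker identity. The $u_j$ are
pairwise independent, so after applying an element of $\SL$ they have the
form $b_j^{-1}(1,q_j)$ with distinct $q_j$. By Theorem \ref{red}, $M$
comes from exactly one class.
\end{proof}

Write $p_{jk}=p_k-p_j$ and $A=a_1+\dots+a_4$. Define a skew-symmetric
matrix $N$ by $N_{jk}=p_{lm}$ for each even permutation $(j,k,l,m)$ of
$(1,2,3,4)$.

\begin{Lemma}\label{line}
Suppose the $v_j$ are not all equal. If \eqref{lin} has a skew-symmetric
solution $M^0$, then its skew-symmetric solutions are $M^0+tN$, $t\in\C$.
If $A\ne0$, one solution is
\begin{equation}\label{M0}
 M^0_{jk}=\frac2A\,\mu_j\mu_k\,\bar p_{jk}.
\end{equation}
\end{Lemma}

\begin{proof}
The identity $p_{lm}e_k+p_{mk}e_l+p_{kl}e_m=0$ shows that $N$ solves the
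homogeneous system. We may assume $p_3\ne p_4$, so that $N_{12}\ne0$ and
$e_3,e_4$ are independent. A homogeneous solution whose $(1,2)$ entry
vanishes is then zero in rows $1$ and $2$, and hence zero. So every
homogeneous solution is a multiple of $N$.

Condition \eqref{bal} says that $\sum\mu_kp_k=0$ and
$\sum\mu_k|p_k|^2=\sum\mu_k$. The last two sums add up to $A$, so each is
$A/2$. Therefore
$\sum_k\mu_k(\bar p_k-\bar p_j)(1,p_k)=\frac A2(-\bar p_j,1)$, which
proves that \eqref{M0} is a solution.
\end{proof}

On the line $M^0+tN$, the products $X,Y,Z$ are polynomials in $t$ of
degree at most two. Their coefficients of $t^2$ are
\[
 \alpha=p_{12}p_{34},\qquad\beta=p_{13}p_{42},\qquad
 \gamma=p_{14}p_{23},\qquad\text{with }\ \alpha+\beta+\gamma=0.
\]
We set
\[
 F(t)=XY+YZ+ZX=(\alpha\beta+\beta\gamma+\gamma\alpha)\,t^4+\cdots.
\]

\begin{Thm}\label{count}
Suppose $v_1,\dots,v_4$ span $\R^3$. Then there are at most four classes
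of evenly branched $4$-end catenoids with flux data $(v,a)$. If $A\ne0$,
the classes correspond bijectively to the roots of $F$, and there is at
least one.
\end{Thm}

\begin{proof}
If \eqref{lin} has no skew-symmetric solution, there is no surface and
$A=0$. So assume that it has one. By \eqref{bal}, any three of the $v_j$
are independent. In particular $v_j\ne\pm v_k$ for $j\ne k$.

No two of $X,Y,Z$ vanish at the same $t$. Indeed, two off-diagonal
entries in some row $j$ of $M$ would then vanish, and \eqref{lin} would
read $M_{jm}e_m=\mu_je_j^*$. This forces $\bar p_jp_m+1=0$, that is,
$v_m=-v_j$.

Hence $F\ne0$ at every root of $XYZ$. Such roots exist because
$\alpha\ne0$, so $F\not\equiv0$. Also, \eqref{plu} is equivalent to
$F(t)=0$. Lemmas \ref{pl} and \ref{line} now give the bijection and the
bound.

If $A\ne0$, use \eqref{M0}. At $t=0$ we get
$(X,Y,Z)=\kappa(\bar\alpha,\bar\beta,\bar\gamma)$ with
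$\kappa=4\mu_1\mu_2\mu_3\mu_4/A^2$. So either $F$ has degree four or
$F(0)=0$. In both cases $F$ has a root.
\end{proof}

It remains to exclude branch points. Assume $A\ne0$, and take $M^0$ from
\eqref{M0}. The relative weights $w_{jk}=p_{jk}M_{jk}$ are symmetric in
$j,k$, and $\sum_kw_{jk}=a_j$ by \eqref{lin}. Since
$|v_j-v_k|^2=4|p_{jk}|^2/\bigl((1+|p_j|^2)(1+|p_k|^2)\bigr)$, on our line
they are
\begin{equation}\label{w}
 w_{jk}=\frac{a_ja_k|v_j-v_k|^2}{2A}+t\,p_{jk}p_{lm}
 \qquad\bigl((j,k,l,m)\text{ even}\bigr).
\end{equation}

\begin{Lemma}\label{branch}
If the surface corresponding to $t$ has a branch point, then $t$ is a
root of the polynomial of degree at most three
\[
 G(t)=\det\begin{pmatrix}
 a_1&-w_{12}&-w_{13}\\ -w_{12}&a_2&-w_{23}\\ -w_{13}&-w_{23}&a_3
 \end{pmatrix}.
\]
\end{Lemma}

\begin{proof}
Move the branch point to $\infty$ and $q_4$ to $0$; this does not change
$M$. Then $\sum b_ke_k=0$ by Theorem \ref{red}, and so
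\[
 a_jq_j-\sum_kw_{jk}q_k=\sum_kw_{jk}(q_j-q_k)=-b_j\sum_kb_k(p_k-p_j)=0.
\]
Thus $(q_1,q_2,q_3)$ is a nonzero vector in the kernel of the matrix.
\end{proof}

\begin{Exa}\label{tet}
Let the $v_j$ be the vertices of a regular tetrahedron, and let $a_j=3$.
All $|v_j-v_k|^2$ equal $8/3$, so $|\alpha|=|\beta|=|\gamma|\ne0$. As
$\alpha+\beta+\gamma=0$, we have $\beta=\zeta\alpha$ and
$\gamma=\zeta^2\alpha$ for a primitive cube root of unity $\zeta$. With
$\tau=\alpha t$, formula \eqref{w} becomes
\[
 w_{12}=w_{34}=1+\tau,\qquad w_{13}=w_{24}=1+\zeta\tau,\qquad
 w_{14}=w_{23}=1+\zeta^2\tau.
\]
Since $X=w_{12}^2/\alpha$, $Y=w_{13}^2/\beta$ and $Z=w_{14}^2/\gamma$,
we find
\begin{align*}
 F&=\alpha^{-2}\sum_{r=0}^2\zeta^r
     \bigl(1-\zeta^r\tau+\zeta^{2r}\tau^2\bigr)^2=9t^2,\\
 G&=27-3(w_{12}^2+w_{13}^2+w_{23}^2)-2w_{12}w_{13}w_{23}=16-2\tau^3.
\end{align*}
So $G$ has degree exactly three and has no root in common with $F$.
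\end{Exa}

Flux data are described by the signs of the $a_j$ and the vectors
$a_1v_1,\dots,a_4v_4$, which range over an open subset of a
$9$-dimensional vector space. ``Almost all'' refers to Lebesgue measure
on this space. The coplanar data form a null set. On the remaining data,
$(v,a)\mapsto v$ is a submersion with one-dimensional fibres, so a null
set of $v$'s gives a null set of data.

\begin{Thm}\label{generic}
Almost all flux data are attained by a non-branched $4$-end catenoid.
\end{Thm}

\begin{proof}
Let $\Delta_j$ be the signed $3\times3$ minors of $(v_1,\dots,v_4)$, so
that $\sum\Delta_jv_j=0$. They are rational functions of the real and
imaginary parts of $p=(p_1,\dots,p_4)$. Suppose that the $\Delta_j$ and
their sum are nonzero. Then the $v_j$ span $\R^3$, and $a$ is a multiple
of $(\Delta_j)$. Replacing $x$ by $\lambda x$ with
$\lambda\in\R\setminus\{0\}$ keeps $\nu$ and multiplies $a$ by $\lambda$.
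So we may take $a_j=12\Delta_j/\sum_k\Delta_k$.

The resultant of $F$ and $G$, with formal degrees four and three, is now
a rational function of $(\Re p,\Im p)\in\R^8$. By Example \ref{tet}, it
is defined and nonzero at the regular tetrahedron. Hence, outside a
proper real algebraic subset of $\R^8$, our supposition holds and $F$ and
$G$ have no common root. For such $p$, Theorem \ref{count} provides a
surface, and by Lemma \ref{branch} it has no branch point.
\end{proof}

\begin{Cor}\label{nosym}
For almost all flux data, the $4$-end catenoids attaining them have no
nontrivial symmetry.
\end{Cor}

\begin{proof}
For almost all data, the flux vectors span $\R^3$ and have distinct
lengths. A symmetry permutes the ends, so its linear part permutes the
flux vectors and therefore fixes each of them. The symmetry is thus a
translation. A surface of finite nonzero total curvature is invariant
under no translation except the identity.
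\end{proof}

This completes the proof of Theorem \ref{B}.

\begin{Rmk}
Non-coplanar data with equal weights and four non-congruent solutions are
given in \cite[Example 3.7]{KUY1}. Hence the discriminant of $F$ is not
identically zero. By the argument of Theorem \ref{generic}, almost all
data are therefore attained by exactly four classes, all non-branched.
\end{Rmk}

\section{Four ends with coplanar flux}\label{sec:plane}

Lemmas \ref{pl} and \ref{line} also yield Theorems 4.2 and 4.5 of
\cite{KUY1}. The second of these shows that ``almost all'' cannot be
replaced by ``all'' in Theorem \ref{B}.

\begin{Thm}
Suppose $v_1,\dots,v_4$ span a plane. Then there are at most four classes
of evenly branched $4$-end catenoids with flux data $(v,a)$. There are
none if $v_2=-v_1$ and $v_3=v_4$.
\end{Thm}

\begin{proof}
We may assume that \eqref{lin} has a skew-symmetric solution and, after a
rotation, that the $p_j$ are real and finite. The coefficient of $t^4$ in
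$F$ is $-\frac12(\alpha^2+\beta^2+\gamma^2)$. If it vanished, then
$\alpha=\beta=0$, so three of the $v_j$ would coincide. By \eqref{bal},
all four would then be parallel. Hence $F$ has degree four, and the bound
follows from Lemmas \ref{pl} and \ref{line}.

Now let $v_2=-v_1$ and $v_3=v_4$. Then $e_1^*$ is parallel to $e_2$ and
$e_2^*$ is parallel to $e_1$, while $e_3=e_4$ is parallel to neither. The
equations \eqref{lin} for $j=1,2$ give
$M_{13}+M_{14}=M_{23}+M_{24}=0$. Thus $Y+Z=0$, which is incompatible with
\eqref{plu}.
\end{proof}

\end{document}
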